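\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\Memory}{\textsc{Memory}}
\newcommand{\OneChoice}{\textsc{One-Choice}}
\newcommand{\TwoChoice}{\textsc{Two-Choice}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Pro}[1]{\mathbf{Pr}\left[\,#1\,\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[\,#1\,\right]}

\title{Balanced Allocations with Memory:\\ A Short Proof, One Level at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \Memory{} process allocates $m$ balls to $n$ bins by comparing, for each ball, one random bin with one bin kept in a cache. Los, Sauerwald and Sylvester (SODA 2023) proved that the maximum load exceeds the average by $\Oh(\log\log n)$ with probability at least $1-n^{-3}$. This holds for every $m$, even if the sampling probabilities deviate from uniform by arbitrary constant factors. Their proof uses several auxiliary processes and a hierarchy of potential functions.

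We give a short, self-contained proof that needs neither. It rests on one observation: the balls that land on top of at least $h$ others spread over the bins at least as fast as in a coupon collector process. The proof also sharpens the bound to $\log_2\log n+\Oh(1)$, where only the additive constant depends on the bias.
\end{abstract}

\section{Introduction}

A balanced allocation process assigns $m$ balls (jobs) one after another to $n$ bins (servers). Its quality is measured by the \emph{gap}, the amount by which the maximum load exceeds the average load $m/n$. If each ball goes to a uniformly random bin (\OneChoice), the gap grows without bound in $m$. If each ball goes to the lighter of two such bins (\TwoChoice), the gap is $\log_2\log n+\Oh(1)$ with high probability. Azar, Broder, Karlin and Upfal~\cite{ABKU99} showed this for $m=n$. Berenbrink, Czumaj, Steger and V\"ocking~\cite{BCSV06} extended it to the \emph{heavily loaded case}, in which $m$ is arbitrary.

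\paragraph{Memory Setting.}
The \Memory{} process of Shah and Prabhakar~\cite{SP02} replaces the second sample of \TwoChoice{} by a cached bin, namely the better of the two candidates of the previous step. For $m=n$, Mitzenmacher, Prabhakar and Shah~\cite{MPS02} proved a gap of $\frac{\log\log n}{2\log\varphi}+\Oh(1)$, where $\varphi$ is the golden ratio. For arbitrary $m$, Los, Sauerwald and Sylvester first obtained $\Oh(\log n)$~\cite{LSS22} and then the tight order $\Theta(\log\log n)$~\cite{LSS23}.

\paragraph{Heterogeneous Bins.}
Following Wieder~\cite{W07}, a distribution $s=(s_1,\dots,s_n)$ on the bins is \emph{$(a,b)$-biased} if $\frac{1}{an}\le s_i\le\frac bn$ for all $i$. Wieder showed that no fixed number of independent samples per ball keeps the gap bounded in $m$ for all constants $a,b$. The main theorem of~\cite{LSS23} says that \Memory{} has gap $\Oh(\log\log n)$ for all such constants.

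\subsection{Our Results}

We reprove that theorem in a slightly stronger form.

\begin{thm}\label{thm:main}
For all $a,b\ge1$ there is a constant $\kappa=\kappa(a,b)$ such that, for all $n\ge3$ and $m\ge1$, the \Memory{} process with any $(a,b)$-biased sampling distribution satisfies
\[
\Pro{\Gap(m)\le\log_2\log n+\kappa}\ge1-n^{-3}.
\]
\end{thm}

The bound is at most $\kappa'\log\log n$ for $\kappa'=\frac1{\log2}+\frac{\kappa}{\log\log3}$, which is the form stated in~\cite{LSS23}. (The condition $n\ge3$ only ensures that $\log\log n>0$.)

For a general distribution with $s_{\min}:=\min_i s_i>0$, the gap is bounded in~\cite{LSS23} by $n^8/s_{\min}^{10}$. One of our lemmas improves this at no extra cost.

\begin{thm}\label{thm:general}
For all $n\ge3$ and $m\ge1$, the \Memory{} process with any sampling distribution with $s_{\min}>0$ satisfies
\[
\Pro{\Gap(m)\le\frac{2\log n+1}{s_{\min}}}\ge1-n^{-1}.
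\]
\end{thm}

\subsection{Challenges and Techniques}

There are two obstacles: $m$ is unbounded, and the cache makes the allocations dependent. The proof in~\cite{LSS23} follows the normalized loads through time. It compares \Memory{} with a process that resets its cache, applies a drift theorem to the hyperbolic cosine potential, and proves that this potential is concentrated. It then controls $\Theta(\log\log n)$ pairs of super-exponential potentials over rounds of random length.

We instead fix a load $h$ and watch only the balls placed in bins that already hold at least $h$ balls. After each of them, the very next sample is enough to bound the chance that the next such ball lands above $h$, whatever the cache contains (Lemma~\ref{lem:key}). This removes the dependence. It also removes $m$, since the number of relevant trials is now the number of watched balls.

Several ingredients come from earlier work. Layered induction is due to~\cite{ABKU99}. Bounding the balls above the average through the holes below it goes back to~\cite{BCSV06}. Talwar and Wieder~\cite{TW14} also measure heights against the final average, so that the counts are monotone in time. That the cached load rises by at most one per step underlies the analysis in~\cite{MPS02}. The closest precursor of Lemma~\ref{lem:key} is the ``filling'' property of~\cite{LSS22,LSSFill}: once \Memory{} samples an underloaded bin, a run of balls goes to underloaded bins. There it is applied at the moving average, inside a potential argument. Here we apply it at every fixed level separately.

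\subsection{Further Related Work}

Talwar and Wieder~\cite{TW14} simplified the heavily loaded analysis of \TwoChoice{} using the potential bound of Peres, Talwar and Wieder~\cite{PTW15}, at the price of a failure probability that is not polynomially small. Los and Sauerwald~\cite{LS23} refined the underlying drift theorem and derived an $\Oh(\log n)$ gap for a version of \Memory{} whose cache is reset. We know of no proof of the main theorem of~\cite{LSS23} other than the original one. Our proof uses no result from any of the cited works.

\subsection{Road Map}

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:outline} outlines the argument. Sections~\ref{sec:base} and~\ref{sec:induction} prove Theorem~\ref{thm:main}, and Section~\ref{sec:general} proves Theorem~\ref{thm:general}. Section~\ref{sec:conclusions} concludes.

\section{Notation}\label{sec:notation}

\subsection{Basic Definitions}

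Logarithms are natural unless a base is shown. Ball $t$ is allocated in step $t=1,2,\dots$, and we let the process continue beyond step $m$. We write $x_i^t$ for the load of bin $i\in[n]$ after step $t$, with $x_i^0=0$, and $\Gap(m):=\max_i x_i^m-m/n$. The history of the first $t$ steps is $\F^t$.

The \emph{level} $\ell^t$ of ball $t$ is the load of its bin just before the ball is added. Each bin receives its balls at levels $0,1,2,\dots$ in this order. Fix $m$, put $h_0:=\lfloor m/n\rfloor$, and for integers $h\ge0$ define
\[
A_h:=|\{i: x_i^m>h\}|=|\{t\le m:\ell^t=h\}|,
\qquad
B_h:=\sum_{g\ge h}A_g=|\{t\le m:\ell^t\ge h\}|.
\]
Both sequences are non-increasing in $h$, and
\begin{equation}\label{eq:basic}
A_h\le B_h,\qquad \max_i x_i^m\le h+B_h.
\end{equation}
The number of \emph{holes} at level $h$ is $U_h:=n-A_h$. It counts the bins with $x_i^m\le h$.

\subsection{The Process}

\begin{framed}
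\noindent\underline{\Memory{} Process:} The cache $c$ is initially empty. In step $t\ge1$, draw a bin $i=i^t$ from $s$, independently of $\F^{t-1}$.
\begin{itemize}\itemsep0pt
\item If the cache is empty or $x_i^{t-1}<x_c^{t-1}$, put the ball in $i$ and set $c:=i$.
\item If $x_i^{t-1}=x_c^{t-1}$, put the ball in $i$.
\item If $x_i^{t-1}>x_c^{t-1}$, put the ball in $c$.
\end{itemize}
\end{framed}

We use only the following two properties of this rule.

\begin{obs}\label{obs:rule}
For every $t\ge1$ we have $(i)$ $\ell^t\le x^{t-1}_{i^t}$ and $(ii)$ $\ell^{t+1}\le\ell^t+1$.
\end{obs}
\begin{proof}
The level of a ball is at most the load of the sampled bin and at most the load of the cached bin. The first fact is $(i)$. In all three cases, the bin in the cache after step $t$ had load $\ell^t$ before that step. So it has load at most $\ell^t+1$ after the step, and the second fact gives $(ii)$.
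\end{proof}

\section{Outline of the Proof of Theorem~\ref{thm:main}}\label{sec:outline}

Lemma~\ref{lem:key} says, roughly, that the balls of level at least $h$ fill the $n$ positions at level $h$ as if they were thrown by \OneChoice. We use it in two regimes.

\paragraph{Base Case.}
At least $jn$ balls have level $h_0-j$ or more, simply because there is no room for them lower down. They leave at most about $ne^{-j/a}$ holes at level $h_0-j$. Summing over $j$ gives $\Oh(n)$ holes below the average, and hence $B_{h_0}=\Oh(n)$ (Lemma~\ref{lem:base}).

\paragraph{Layered Induction.}
Each of the $B_h$ balls of level at least $h$ exceeds level $h$ with probability at most $bA_h/n$. So $B_{h+1}$ is at most about $bA_hB_h/n\le bB_h^2/n$ (Lemma~\ref{lem:step}). Repeated squaring exhausts the balls within $\log_2\log n+\Oh(1)$ levels.

\section{Proof of the Base Case}\label{sec:base}

\subsection{The Process Seen from One Level}\label{sec:onelevel}

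Fix an integer $h\ge0$. Let $\tau_0:=0$, and let $\tau_1<\tau_2<\cdots$ be the steps $t$ with $\ell^t\ge h$. These are stopping times. Since at most $hn$ balls ever have a level below $h$, we have
\begin{equation}\label{eq:tau}
\tau_k\le hn+k.
\end{equation}
Let $S_k:=\{i:x_i^{\tau_k}>h\}$. A bin joins this set exactly when it receives a ball of level $h$. Hence $|S_{k+1}|=|S_k|+1$ if $\ell^{\tau_{k+1}}=h$, and $S_{k+1}=S_k$ otherwise.

\begin{lem}[Key Lemma]\label{lem:key}
For every $k\ge0$,
\[
\Pro{\ell^{\tau_{k+1}}=h\mid\F^{\tau_k}}\ge\frac{n-|S_k|}{an}
\qquad\text{and}\qquad
\Pro{\ell^{\tau_{k+1}}>h\mid\F^{\tau_k}}\le\frac{b\,|S_k|}{n}.
\]
\end{lem}
\begin{proof}
Given $\F^{\tau_k}$, the sample $i^{\tau_k+1}$ has distribution $s$. So both bounds follow once we show that
\[
i^{\tau_k+1}\notin S_k\quad\Longrightarrow\quad\ell^{\tau_{k+1}}=h.
\]
If $i^{\tau_k+1}\notin S_k$, then $\ell^{\tau_k+1}\le h$ by Observation~\ref{obs:rule}$(i)$. By Observation~\ref{obs:rule}$(ii)$, levels rise by at most one per step. So the first ball after step $\tau_k$ whose level is at least $h$ has level exactly $h$.
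\end{proof}

\subsection{Counting Holes below the Average}

The next lemma is the standard binomial moment bound for the coupon collector.

\begin{lem}\label{lem:holes}
For all integers $1\le j\le h_0$ and $r\ge1$,
\[
\Pro{U_{h_0-j}\ge r}\le\binom nr e^{-jr/a}.
\]
\end{lem}
\begin{proof}
We may assume $r\le n$. Take $h=h_0-j$ in Section~\ref{sec:onelevel} and let $u_k:=n-|S_k|$, so $u_0=n$. By Lemma~\ref{lem:key}, given $\F^{\tau_k}$, we have $u_{k+1}=u_k-1$ with probability at least $u_k/(an)$, and $u_{k+1}=u_k$ otherwise. For $u\ge1$ we have $\binom ur-\binom{u-1}r=\frac ru\binom ur$. Therefore
\[
\Ex{\binom{u_{k+1}}r\;\middle|\;\F^{\tau_k}}\le\Big(1-\frac r{an}\Big)\binom{u_k}r,
\]
and this also holds when $u_k=0$. Iterating gives $\Ex{\binom{u_{jn}}r}\le\binom nr e^{-jr/a}$. By~\eqref{eq:tau} we have $\tau_{jn}\le h_0n\le m$, so $U_h\le u_{jn}$. Thus $U_h\ge r$ implies $\binom{u_{jn}}r\ge1$, and Markov's inequality finishes the proof.
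\end{proof}

\begin{lem}[Base Case]\label{lem:base}
There is a constant $K=K(a)$ such that $\Pro{B_{h_0}\le Kn}\ge1-n^{-4}$.
\end{lem}
\begin{proof}
Choose $C=C(a)$ so large that, for all $j\ge1$ and $n\ge1$,
\[
ej^2e^{-j/(2a)}\le C\qquad\text{and}\qquad 4a\,e^{-\sqrt{Cn}/(4a)}\le n^{-4}.
\]
Let $r_j:=\lceil Cn/j^2\rceil$. Then $jr_j\ge\max\{j,Cn/j\}\ge(j+\sqrt{Cn})/2$. By Lemma~\ref{lem:holes} and $\binom nr\le(en/r)^r$,
\[
\Pro{U_{h_0-j}\ge r_j}\le\Big(\frac{ej^2e^{-j/a}}{C}\Big)^{r_j}\le e^{-jr_j/(2a)}\le e^{-j/(4a)}\cdot e^{-\sqrt{Cn}/(4a)}.
\]
As $\sum_{j\ge1}e^{-j/(4a)}\le4a$, these probabilities sum to at most $n^{-4}$. So with probability at least $1-n^{-4}$ we have $U_{h_0-j}\le r_j-1<Cn/j^2$ for all $1\le j\le h_0$. In that case
\[
B_{h_0}=m-\sum_{h<h_0}A_h=(m-h_0n)+\sum_{j=1}^{h_0}U_{h_0-j}\le n+2Cn.
\]
Take $K:=2C+1$.
\end{proof}

\section{Proof of the Layered Induction Step}\label{sec:induction}

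\subsection{From One Level to the Next}

\begin{lem}[Induction Step]\label{lem:step}
For all integers $h\ge0$, $r\ge1$ and all reals $\alpha,\beta\ge0$,
\[
\Pro{A_h\le\alpha,\ B_h\le\beta,\ B_{h+1}\ge r}\le\Big(\frac{eb\,\alpha\beta}{nr}\Big)^r.
\]
\end{lem}
\begin{proof}
In the notation of Section~\ref{sec:onelevel}, define for $k\ge1$ the event
\[
\mathcal E_k:=\{|S_{k-1}|\le\alpha\}\cap\{\ell^{\tau_k}>h\}.
\]
It is determined by $\F^{\tau_k}$, and $\Pro{\mathcal E_k\mid\F^{\tau_{k-1}}}\le b\alpha/n$ by Lemma~\ref{lem:key}. By successive conditioning, any $r$ specified events $\mathcal E_k$ all occur with probability at most $(b\alpha/n)^r$.

Among the first $m$ balls, those of level at least $h$ are the balls $\tau_k$ with $1\le k\le B_h$. For these $k$ we have $|S_{k-1}|\le A_h$, because loads never decrease. So the event in the statement forces at least $r$ of $\mathcal E_1,\dots,\mathcal E_{\lfloor\beta\rfloor}$ to occur. A union bound over the $\binom{\lfloor\beta\rfloor}r\le(e\beta/r)^r$ choices gives the claim.
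\end{proof}

Put $\lambda:=e^2b$. Taking $r=\lceil\rho\rceil$ in Lemma~\ref{lem:step} shows that
\begin{equation}\label{eq:step}
\rho\ge\max\Big\{\frac{\lambda\alpha\beta}n,\,5\log n\Big\}
\quad\Longrightarrow\quad
\Pro{A_h\le\alpha,\ B_h\le\beta,\ B_{h+1}>\rho}\le e^{-\rho}\le n^{-5}.
\end{equation}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal G:=\{B_{h_0}\le Kn\}$, which fails with probability at most $n^{-4}$ by Lemma~\ref{lem:base}. Choose $n_0=n_0(b)$ such that all $n\ge n_0$ satisfy $5\lambda\log n\le n$ and $(5eb\log^2n/n)^5\le n^{-4}$. If $n<n_0$, then on $\mathcal G$ we have $\Gap(m)\le Kn_0$ by~\eqref{eq:basic}, and we are done. So let $n\ge n_0$, and define
\[
J:=\lceil2\lambda^2K^2\rceil,\qquad
\beta_j:=\max\Big\{2^{-2^j}\cdot\frac n\lambda,\,5\log n\Big\},\qquad
\mathcal G_j:=\{B_{h_0+J+1+j}\le\beta_j\}\quad(j\ge0).
\]

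\emph{First layer.} On $\mathcal G$ we have $B_{h_0+J}\le Kn$. Since $A_h$ is non-increasing, we also have $A_{h_0+J}\le B_{h_0}/J\le Kn/J$. As $\lambda K^2n/J\le n/(2\lambda)\le\beta_0$, \eqref{eq:step} gives $\Pro{\mathcal G\setminus\mathcal G_0}\le n^{-5}$.

\emph{Middle layers.} We have $\lambda\beta_j^2/n\le\beta_{j+1}$, whichever term attains the maximum in $\beta_j$; for the second term this uses $5\lambda\log n\le n$. Since $A_h\le B_h$, \eqref{eq:step} with $\alpha=\beta=\beta_j$ gives $\Pro{\mathcal G_j\setminus\mathcal G_{j+1}}\le n^{-5}$.

\emph{Last layer.} For $j_{\max}:=\lceil\log_2\log_2n\rceil$ we have $\beta_{j_{\max}}=5\log n$. Let $H:=h_0+J+2+j_{\max}$. Lemma~\ref{lem:step} with $h=H-1$, $\alpha=\beta=5\log n$ and $r=5$ gives
\[
\Pro{\mathcal G_{j_{\max}}\cap\{B_H\ge5\}}\le\Big(\frac{5eb\log^2n}{n}\Big)^5\le n^{-4}.
\]

Adding up, $\Pro{B_H\ge5}\le2n^{-4}+(j_{\max}+1)\,n^{-5}\le n^{-3}$. If $B_H\le4$, then by~\eqref{eq:basic},
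\[
\Gap(m)\le H+4-h_0=j_{\max}+J+6\le\log_2\log n+J+8.
\]
So the theorem holds with $\kappa:=\max\{J+8,\,Kn_0\}$.
\end{proof}

\section{General Biased Sampling}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The distribution is $(a,n)$-biased for $a:=1/(ns_{\min})$, and Lemma~\ref{lem:holes} does not require $a$ or $b$ to be constant. Let $j:=\lceil2a\log n\rceil$. We claim that, with probability at least $1-n^{-1}$, every bin has load at least $h_0-j+1>m/n-j$. This is trivial if $j>h_0$, and otherwise it is Lemma~\ref{lem:holes} with $r=1$. The loads sum to $m$, so on this event
\[
\Gap(m)\le nj\le2an\log n+n\le\frac{2\log n+1}{s_{\min}}.\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We derived the doubly logarithmic gap of \Memory{} from a single comparison with the coupon collector, applied below and above the average load. The allocation rule enters only through Observation~\ref{obs:rule}. Both theorems therefore hold for any way of breaking ties, and for greedy versions with more samples or a larger cache.

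We have not determined the leading constant of the gap, which was asked for in~\cite{LSS23}. Theorem~\ref{thm:main} shows that it is at most the constant $1/\log2$ of \TwoChoice{} under uniform sampling, for every constant bias. It is natural to ask whether the constant $1/(2\log\varphi)$ of~\cite{MPS02} persists for all $m$. Our argument also relies on unit weights, and it would be interesting to find an analogue of Lemma~\ref{lem:key} for weighted balls.

\end{document}
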